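\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{counterexample}[theorem]{Counterexample}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\CB}{C_{\Bc}}
\newcommand{\ZB}{Z_{\Bc}}
\newcommand{\EB}{E_{\Bc}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sq}{\mathbin{\square}}

\begin{document}

\title{Relative Commutator Theory\\ in Congruence Modular Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
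\noindent We attach a commutator of congruences to every subvariety of a congruence modular variety. Its particular cases include Everaert's relative commutator of $\Omega$-groups and the commutator of Smith, Hagemann and Herrmann, and it describes the central extensions of Janelidze and Kelly. It preserves both joins and surjective images as soon as any commutator for the given subvariety preserves one of them. We also show that modularity cannot be weakened.
\end{abstract}

\section{Introduction}

A variety is \emph{congruence modular} when all its algebras have a modular lattice of congruences. This is so for $\Omega$-groups, loops, quasigroups and all other Mal'tsev varieties, and also for lattices, whose congruences need not permute. Such a variety has a commutator $[\alpha,\beta]$ of congruences, due to Smith \cite{Smith} in the Mal'tsev case and to Hagemann and Herrmann \cite{HH} in general. It is symmetric, lies below $\alpha\wedge\beta$, preserves joins and is preserved by surjective images. It characterizes one particular subvariety, that of the abelian algebras.

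For a variety $\Ac$ of $\Omega$-groups, Everaert \cite{E} defined a commutator of ideals relative to an arbitrary subvariety $\Bc$. We denote it by $\EB(M,N)$. He proved that it covers Higgins's commutator \cite{Higgins}, Fr\"ohlich's central extensions \cite{Fr} and the Peiffer commutator. Everaert and Van der Linden \cite{EV1,EV2} extended it to normal subobjects in semi-abelian categories. That theory has three limitations. It needs congruences to be determined by a kernel. It does not contain Smith's commutator, even for $\Omega$-groups. Finally, $\EB$ may fail to preserve joins, even when it is preserved by surjective images.

In this paper $\Ac$ may be any congruence modular variety and $\Bc$ any subvariety. Write $\nabla$ for the largest congruence on an algebra $A$, and $V_A$ for the smallest one whose quotient is in $\Bc$. We will define a commutator $[\alpha,\beta]_{\Bc}$ of congruences and prove the following.
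\begin{enumerate}
\item For the subvariety of abelian algebras, $[\alpha,\beta]_{\Bc}=[\alpha,\beta]$ (Proposition \ref{modular}).
\item A surjection with domain $A$ and kernel $\alpha$ is $\Bc$-central in the sense of Janelidze and Kelly if and only if $[\alpha,\nabla]_{\Bc}=0$ and $\alpha$ permutes with $V_A$ (Theorem \ref{central}).
\item $\EB(M,N)$ is the new commutator computed in $M\vee N$ (Proposition \ref{everaert}).
\item The new commutator preserves joins if and only if it is preserved by surjective images. When it has these properties, it is the largest image-preserving operation below $\alpha\wedge\beta\wedge V_A$. When it does not, no operation below $\alpha\wedge\beta\wedge V_A$ with the same value at $(\nabla,\nabla)$ has either of them (Theorems \ref{calculus} and \ref{main}).
\end{enumerate}
The proofs also apply to pointed exact Mal'tsev categories with finite colimits, so the semi-abelian theory is included. On the other hand, every variety which is not congruence modular has an expansion in which the theory of joins breaks down (Counterexample \ref{nonmodular}).

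Let us illustrate the gain in the case of groups. The new commutator preserves joins for every variety of groups which contains the abelian groups. For the nilpotent groups of class at most two, and normal subgroups $M$ and $N$ of $A$, it is
\[
[[M,A],N]\,[[N,A],M],
\]
whereas $\EB$ does not preserve joins. For precrossed modules we obtain a formula valid for all pairs of ideals, and with it a short proof of Everaert's theorem on the Peiffer commutator.

Several ideas below come from earlier work. Our term condition is the two-term condition of Day and Gumm \cite{DG} and Kiss \cite{Kiss}, imposed only on pairs of terms which form an identity of $\Bc$. The maximality property is modelled on that of the modular commutator \cite{HH,FM}. Coproducts were used to describe Smith's commutator by Hartl and Van der Linden \cite{HV} and by Gran, Janelidze and Ursini \cite{GJU}. Janelidze and Kelly proved that central and normal extensions coincide in exact Goursat categories \cite{JK}, and treated modular varieties relative to the abelian algebras in \cite{JK2}. For computations relative to nilpotent and solvable groups we refer to Everaert and Gran \cite{EG}, and for central extensions relative to nilpotent objects to Gran, Gray and Volpe \cite{GGV}.

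\section{Definition and Basic Properties}

Unless stated otherwise, $\Ac$ is a congruence modular variety and $\Bc$ a subvariety. We also allow $\Ac$ to be a pointed exact Mal'tsev category with finite colimits, and $\Bc$ a Birkhoff subcategory. In that case \emph{algebra}, \emph{congruence} and \emph{surjection} mean object, equivalence relation and regular epimorphism. Reflexive relations are then congruences, and congruences permute and form a modular lattice \cite{CKP}. Our arguments with elements involve only finite limits and images, so they are valid there by \cite{Barr}. The steps which use terms or unions are needed only for varieties.

For a homomorphism $h\colon A\to A'$, we write $\ker h$ for the kernel congruence, $h^*\theta'$ for the inverse image of a congruence $\theta'$, and $h_*\theta$ for the congruence generated by the image of $\theta$. Thus $h_*$ is left adjoint to $h^*$, and $h_*V_A\le V_{A'}$. If $h$ is surjective, then
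\[
h_*h^*\theta'=\theta',\qquad h^*h_*\theta=\theta\vee\ker h,\qquad h_*V_A=V_{A'}.
\]
Bold letters denote finite tuples. A congruence $\theta$ is \emph{invariant} under an endomorphism $e$ if $\theta\le e^*\theta$. Modularity enters this section only through the next lemma.

\begin{lemma}\label{neutral}
Let $e$ be an idempotent endomorphism of $F$, and let $\theta,\theta'$ be congruences invariant under $e$.
\begin{enumerate}
\item $\ker e\wedge(\theta\vee\theta')=(\ker e\wedge\theta)\vee(\ker e\wedge\theta')$.
\item If $k\colon F\to F'$ is surjective and $ke=e'k$ for an endomorphism $e'$ of $F'$, then $k_*(\ker e\wedge\theta)=\ker e'\wedge k_*\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\kappa=\ker e$. Since $u\mathrel{\kappa}eu$ for all $u$, we have $\kappa\vee\theta=e^*\theta$ for every invariant $\theta$. Hence
\[
(\kappa\vee\theta)\wedge(\kappa\vee\theta')=\kappa\vee(\theta\wedge\theta').
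\]
Three elements of a modular lattice which satisfy one distributive law generate a distributive sublattice \cite[Chapter II]{Birkhoff}. This gives 1.

For 2, take $\theta'=\ker k$. It is invariant, and $\kappa\vee\theta'=e^*\ker k=k^*\ker e'$. By distributivity,
\[
k^*k_*(\kappa\wedge\theta)=(\kappa\vee\theta')\wedge(\theta\vee\theta')=k^*(\ker e'\wedge k_*\theta).
\]
It remains to apply $k_*$.
\end{proof}

A \emph{test algebra} over $A$ is an algebra $F$ with two commuting idempotent endomorphisms $e,f$ and a homomorphism $\epsilon\colon F\to A$. We associate with it the congruence
\[
\partial F=\epsilon_*(\ker e\wedge\ker f\wedge V_F)
\]
on $A$. The \emph{corners} of $u\in F$ are
\[
u_{00}=\epsilon efu,\qquad u_{01}=\epsilon eu,\qquad u_{10}=\epsilon fu,\qquad u_{11}=\epsilon u.
\]
A \emph{morphism} of test algebras over $h\colon A\to A'$ is a homomorphism $k\colon F\to F'$ with $ke=e'k$, $kf=f'k$ and $\epsilon'k=h\epsilon$. For instance, $A^4$ is a test algebra, with $e(u_{ij})=(u_{0j})$, $f(u_{ij})=(u_{i0})$ and $\epsilon(u_{ij})=u_{11}$. Taking corners is a morphism $F\to A^4$.

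\begin{lemma}\label{test}
\begin{enumerate}
\item If $k\colon F\to F'$ is a morphism over $h$, then $h_*\partial F\le\partial F'$. Equality holds if $k$ is surjective.
\item $\partial F\le\delta$ if and only if, for every $(u,v)\in V_F$, the three relations $u_{ij}\mathrel{\delta}v_{ij}$ with $(i,j)\neq(1,1)$ imply $u_{11}\mathrel{\delta}v_{11}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inequality in 1 is clear. For the equality, apply Lemma \ref{neutral}(2) twice: $\ker f\wedge V_F$ is invariant under $e$, and $V_F$ is invariant under $f$.

In 2, the condition is sufficient because the two members of a pair in $\ker e\wedge\ker f$ have the same first three corners. Conversely, suppose $\partial F\le\delta$. Let $k\colon F\to(A/\delta)^4$ take the corners modulo $\delta$, and let $F'$ be its image. By 1, $\partial F'=0$. If $(u,v)\in V_F$ satisfies the three relations, then $(ku,kv)\in\ker e'\wedge\ker f'\wedge V_{F'}$. Hence $u_{11}\mathrel{\delta}v_{11}$.
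\end{proof}

Let $R$ and $S$ be \emph{reflexive relations} on $A$, that is, subalgebras of $A^2$ containing the diagonal. Denote their projections by $\pi_0,\pi_1$, and let $e_R$ be the endomorphism $(a_0,a_1)\mapsto(a_0,a_0)$ of $R$. We make $R$ a test algebra by $e=f=e_R$ and $\epsilon=\pi_1$. We make the coproduct $R+S$ a test algebra by $e=e_R+\id$, $f=\id+e_S$ and $\epsilon=(\pi_1,\pi_1)$. Put
\[
\ZB(R)=\partial R,\qquad \CB(R,S)=\partial(R+S).
\]

\begin{definition}\label{def}
The \emph{commutator} of congruences $\alpha,\beta$ on $A$ \emph{relative to} $\Bc$ is
\[
[\alpha,\beta]_{\Bc}=\CB(\alpha,\beta)\vee\bigvee_H (i_H)_*\ZB\bigl((\alpha\wedge\beta)|_H\bigr).
\]
Here $H$ runs through the classes of $\alpha\vee\beta$ which are subalgebras, and $i_H\colon H\to A$ is the inclusion. In the pointed case the only such $H$ is the class of the zero.
\end{definition}

In a variety, $\CB(R,S)$ is the smallest congruence $\delta$ with the following property. For every identity $s(\xv,\yv)\approx t(\xv,\yv)$ of $\Bc$, and all $\av_0\mathrel{R}\av_1$ and $\bv_0\mathrel{S}\bv_1$,
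\begin{equation}\label{TC}
s(\av_i,\bv_j)\mathrel{\delta}t(\av_i,\bv_j)\ \text{ for all }(i,j)\ne(1,1)
\quad\Longrightarrow\quad s(\av_1,\bv_1)\mathrel{\delta}t(\av_1,\bv_1).
\end{equation}
Indeed, let $F$ be the free algebra on the disjoint union of the sets $R$ and $S$, with $e$ and $f$ induced by $e_R$ and $e_S$. It is a test algebra which maps onto $R+S$, and $V_F$ consists of the identities of $\Bc$. So Lemma \ref{test} applies. Likewise, $\ZB(R)$ is the smallest $\delta$ such that $s(\av_0)\mathrel{\delta}t(\av_0)$ implies $s(\av_1)\mathrel{\delta}t(\av_1)$, for all identities $s\approx t$ of $\Bc$ and all $\av_0\mathrel{R}\av_1$.

If $h\colon A\to A'$ maps $R$ into $R'$ and $S$ into $S'$, Lemma \ref{test}(1) gives
\begin{equation}\label{natural}
h_*\ZB(R)\le\ZB(R'),\qquad h_*\CB(R,S)\le\CB(R',S'),
\end{equation}
with equality when the induced maps between the relations are surjective. In particular, $\ZB$ and $\CB$ are monotone.

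We will say that an operation $\Gamma$, defined on the pairs of congruences of all algebras in $\Ac$, is \emph{preserved by surjective images} if $q_*\Gamma(\alpha,\beta)=\Gamma(q_*\alpha,q_*\beta)$ for every surjection $q$. The first part of our commutator behaves well for every $\Bc$.

\begin{theorem}\label{calculus}
For all congruences $\alpha,\alpha',\beta$ on an algebra $A$:
\begin{enumerate}
\item $\CB(\alpha,\beta)=\CB(\beta,\alpha)\le\ZB(\alpha)\le\alpha\wedge V_A$;
\item $\CB(\alpha\vee\alpha',\beta)=\CB(\alpha,\beta)\vee\CB(\alpha',\beta)$, and in a variety the same holds for infinite joins;
\item $\CB$ is preserved by surjective images;
\item $\CB$ is the largest operation $\Gamma$ which is preserved by surjective images and always satisfies $\Gamma(\alpha,\beta)\le\alpha\wedge\beta\wedge V_A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Exchanging the summands shows that $\CB(R,S)=\CB(S,R)$. We have $\ZB(\alpha)\le\alpha\wedge V_A$ because $(\pi_1)_*\ker e_\alpha=\alpha$. Let $F=\alpha+\beta$ and consider
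\begin{equation}\label{p}
p=(\epsilon e,\epsilon)\colon F\to\alpha .
\end{equation}
This is the identity on the first summand and $(b_0,b_1)\mapsto(b_1,b_1)$ on the second. So $p$ is surjective, $pe=e_\alpha p$ and $\pi_1p=\epsilon$. Lemma \ref{neutral}(2) gives
\[
\epsilon_*(\ker e\wedge V_F)=\ZB(\alpha),\qquad \epsilon_*\ker e=\alpha,
\]
and by symmetry $\epsilon_*\ker f=\beta$. This proves 1. Moreover, for $\Gamma$ as in 4,
\[
\Gamma(\alpha,\beta)=\epsilon_*\Gamma(\ker e,\ker f)\le\epsilon_*(\ker e\wedge\ker f\wedge V_F)=\CB(\alpha,\beta).
\]
Thus 4 will follow from 3.

Next we show that, for reflexive relations $R,R',S$,
\begin{equation}\label{compose}
\CB(R\circ R',S)=\CB(R,S)\vee\CB(R',S).
\end{equation}
Denote the right-hand side by $\delta$. By monotonicity, it is contained in the left-hand side. Let $P$ be the algebra of triples $(a_0,a_1,a_2)$ with $a_0\mathrel{R}a_1\mathrel{R'}a_2$, and put $\epsilon_{ij}=(\pi_i,\pi_j)\colon P+S\to A$. Make $P+S$ a test algebra as follows: $e$ is induced by $(a_0,a_1,a_2)\mapsto(a_0,a_0,a_0)$, $f$ is induced by $e_S$, and $\epsilon=\epsilon_{21}$. It maps onto $(R\circ R')+S$, so it suffices to show that $\partial(P+S)\le\delta$.

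Let $(u,v)\in\ker e\wedge\ker f\wedge V_{P+S}$. Then $\epsilon_{ij}u=\epsilon_{ij}v$ whenever $i=0$ or $j=0$. Lemma \ref{test}(2), applied to the image of $(u,v)$ in $R+S$, gives $\epsilon_{11}u\mathrel{\delta}\epsilon_{11}v$. The first three corners of the images of $u$ and $v$ in $R'+S$ are their values under $\epsilon_{10},\epsilon_{11},\epsilon_{20}$, and these are now known to be $\delta$-related. A second application gives $\epsilon_{21}u\mathrel{\delta}\epsilon_{21}v$. This proves \eqref{compose}.

In a variety, $\CB(-,S)$ sends directed unions to joins, since each instance of \eqref{TC} involves finitely many pairs. A join of congruences is the directed union of their finite composites, so 2 follows from \eqref{compose}. Finally, let $q$ be a surjection. The set-theoretic images $q(\alpha)$ and $q(\beta)$ are reflexive and symmetric relations, and $q_*\CB(\alpha,\beta)=\CB(q(\alpha),q(\beta))$ by \eqref{natural}. The congruences $q_*\alpha$ and $q_*\beta$ are the unions of the relational powers of $q(\alpha)$ and $q(\beta)$. So 3 follows from \eqref{compose} and symmetry. In the categorical case no unions are needed, because $\alpha\vee\alpha'=\alpha\circ\alpha'$ and $q_*\alpha=q(\alpha)$.
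\end{proof}

The next proposition extends \cite[Proposition 1.2]{E}.

\begin{proposition}\label{basic}
For all congruences $\alpha,\beta$ on an algebra $A$:
\begin{enumerate}
\item $[\alpha,\nabla]_{\Bc}=\ZB(\alpha)$;
\item if $A$ has a one-element subalgebra, then $[\nabla,\nabla]_{\Bc}=V_A$, which is $0$ exactly when $A\in\Bc$;
\item $[\alpha,\beta]_{\Bc}=[\beta,\alpha]_{\Bc}\le\alpha\wedge\beta\wedge V_A$;
\item if $h\colon A\to A'$ maps $\alpha$ into $\alpha'$ and $\beta$ into $\beta'$, then $h_*[\alpha,\beta]_{\Bc}\le[\alpha',\beta']_{\Bc}$; in particular, the commutator is monotone;
\item $[\alpha,\beta]_{\Bc}$ is the smallest congruence whose quotient map $q$ satisfies $[q_*\alpha,q_*\beta]_{\Bc}=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Statements 1 and 3 follow from Theorem \ref{calculus}(1). For any idempotent endomorphism $e$ of $A$, the homomorphism $a\mapsto(ea,a)$ from $A$ to the algebra $\ker e$ shows that
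\begin{equation}\label{split}
\ker e\wedge V_A\le\ZB(\ker e).
\end{equation}
Taking $e$ constant gives 2. Statement 4 follows from \eqref{natural}: each $H$ in Definition \ref{def} is mapped into a class of $\alpha'\vee\beta'$, and that class is again a subalgebra.

Now let $q$ be a surjection with $\ker q\le\alpha\wedge\beta$. It induces a bijection between the classes $H$ for $(\alpha,\beta)$ and those for $(q_*\alpha,q_*\beta)$, and it maps each relation occurring in Definition \ref{def} onto its counterpart. So $q_*[\alpha,\beta]_{\Bc}=[q_*\alpha,q_*\beta]_{\Bc}$. Together with 3 and 4, this proves 5.
\end{proof}

We can now determine when the whole commutator has the properties of Theorem \ref{calculus}.

\begin{theorem}\label{main}
The following conditions on $\Bc$ are equivalent:
\begin{enumerate}
\item $[-,-]_{\Bc}$ preserves binary joins in each variable;
\item $[-,-]_{\Bc}$ is preserved by surjective images;
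\item there is an operation $\Gamma$, with $\Gamma(\alpha,\beta)\le\alpha\wedge\beta\wedge V_A$ and $\Gamma(\nabla,\nabla)=[\nabla,\nabla]_{\Bc}$ on every algebra $A$, which preserves binary joins in each variable or is preserved by surjective images;
\item $[\nabla,\nabla]_{\Bc}=\CB(\nabla,\nabla)$ on every algebra;
\item $[\alpha,\beta]_{\Bc}=\CB(\alpha,\beta)$ for all $\alpha$ and $\beta$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{calculus}, 5 implies 1 and 2, and each of these implies 3.

Suppose 3 holds. If $\Gamma$ is preserved by surjective images, then 4 follows from Theorem \ref{calculus}(4). Suppose instead that $\Gamma$ preserves joins. Consider the test algebra $F=\nabla_A+\nabla_A$ and put $\rho=\ker\epsilon$. Since $\epsilon_*\ker e=\epsilon_*\ker f=\nabla_A$, we have $\rho\vee\ker e=\rho\vee\ker f=\nabla_F$. Hence
\[
\ZB(\nabla_F)=\Gamma(\rho\vee\ker e,\rho\vee\ker f)\le\rho\vee(\ker e\wedge\ker f\wedge V_F).
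\]
Applying $\epsilon_*$ and using \eqref{natural}, we find $\ZB(\nabla_A)\le\CB(\nabla_A,\nabla_A)$, which is 4.

Suppose 4 holds. We first prove that $\ZB(\alpha)=\CB(\alpha,\nabla)$ for every congruence $\alpha$ on every algebra $A$. Let $F=\alpha+\nabla_A$, and let $p\colon F\to\alpha$ be as in \eqref{p}. On the algebra $\alpha$, consider the congruences $\eta_i=\ker\pi_i$ and $\Delta=p_*\ker f$. Both $\pi_0p$ and $\pi_1p$ restrict to $\pi_1$ on the summand $\nabla_A$. Hence $(\pi_i)_*\Delta=\nabla_A$, that is, $\Delta\vee\eta_i=\nabla$. We also have $\eta_0\wedge\eta_1=0$ and $\eta_0=\ker e_\alpha$. So \eqref{split}, condition 4 and Theorem \ref{calculus} give
\begin{align*}
\eta_0\wedge V_\alpha&\le\ZB(\nabla)=\CB(\Delta\vee\eta_0,\Delta\vee\eta_1)\\
&\le\CB(\Delta,\nabla)=p_*\CB(\ker f,\nabla)\le p_*(\ker f\wedge V_F).
\end{align*}
Take the meet with $\eta_0$ and use Lemma \ref{neutral}(2). This yields
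\[
\eta_0\wedge V_\alpha\le p_*(\ker e\wedge\ker f\wedge V_F).
\]
Applying $(\pi_1)_*$ gives $\ZB(\alpha)\le\CB(\alpha,\nabla)$. The other inequality is Theorem \ref{calculus}(1).

Now let $H$ be as in Definition \ref{def}. Then $\alpha|_H\vee\beta|_H=\nabla_H$, so that
\[
\ZB\bigl((\alpha\wedge\beta)|_H\bigr)=\CB\bigl((\alpha\wedge\beta)|_H,\ \alpha|_H\vee\beta|_H\bigr)\le\CB(\alpha|_H,\beta|_H).
\]
By \eqref{natural}, $i_H$ maps this congruence into $\CB(\alpha,\beta)$. This proves 5.
\end{proof}

The conditions hold in particular if $\CB(\nabla,\nabla)=V_A$ for all $A$. In the pointed case this is also necessary, by Proposition \ref{basic}(2).

Condition \eqref{TC} defines a congruence $\CB(\alpha,\beta)\le\alpha\wedge\beta\wedge V_A$ in any variety, and modularity is inherited when operations and identities are added. The following example therefore shows that modularity is the weakest Mal'tsev condition under which $\CB$ preserves joins. It also shows that enlarging $\CB$ does not help.

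\begin{counterexample}\label{nonmodular}
Let $\Ac$ be any variety which is not congruence modular. Form $\Ac'$ by adding a constant $o$, binary operations $g,g'$, and the identities
\[
g(o,u)\approx g'(o,u),\qquad g(u,o)\approx g'(u,o).
\]
Let $\Bc\le\Ac'$ be defined by $g\approx g'$. By \eqref{TC},
\begin{equation}\label{gg}
(g(a,b),g'(a,b))\in\CB(\alpha,\beta)\quad\text{whenever } o\mathrel{\alpha}a \text{ and } o\mathrel{\beta}b.
\end{equation}
In particular, $\CB(\nabla,\nabla)=V_A$ for all $A\in\Ac'$. We claim that, nevertheless, no operation $\Gamma$ on $\Ac'$ with $\CB(\alpha,\beta)\le\Gamma(\alpha,\beta)\le\alpha\wedge\beta$ preserves joins in its second variable.

Let $A$ be the free algebra of $\Ac$ on $x,y,z,w$. Let $\alpha$ be generated by $(x,w)$ and $(y,z)$, let $\beta$ be generated by $(x,y)$ and $(z,w)$, and let $\gamma$ be generated by $\alpha\wedge\beta$ and $(y,z)$. Then $\gamma\le\alpha$ and $(x,w)\in\beta\vee\gamma$. By Day's theorem \cite{Day}, the relation $(x,w)\in\gamma$ would imply modularity, so $(x,w)\notin\gamma$.

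Let $U$ be the $\alpha$-class of $x$, and let $W$ be the union of the $\beta$-classes which meet the $\gamma$-class of $w$. Since $\alpha\wedge\beta\le\gamma\le\alpha$, the set $U\cap W$ is the $\gamma$-class of $w$. In particular, $x\notin W$. Put $o=x$ and define $g(a,b)$ by the table
\[
\begin{array}{c|cc}
&(a,b)\in W^2&(a,b)\notin W^2\\ \hline
(a,b)\in U^2&w&x\\
(a,b)\notin U^2&z&y
\end{array}
\]
Let $g'(a,b)$ be $x$ in the first row and $y$ in the second. The identities of $\Ac'$ hold because $x\notin W$.

The new operations preserve the three congruences. An $\alpha$-change of the arguments keeps the row, and the entries of a row are $\alpha$-related. A $\beta$-change keeps the column, and the entries of a column are $\beta$-related. A $\gamma$-change keeps the row. Within the first row it also keeps the column, and the entries of the second row are $\gamma$-related.

Now \eqref{gg}, with $a=b=w$, gives $(w,x)\in\Gamma(\alpha,\beta\vee\gamma)$. But $\Gamma(\alpha,\beta)\vee\Gamma(\alpha,\gamma)\le(\alpha\wedge\beta)\vee\gamma=\gamma$.
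\end{counterexample}

\section{Particular Cases}

\subsection{The modular commutator}

We use the following facts about the commutator $[\alpha,\beta]$; see \cite[Chapter 4]{FM} for varieties and \cite{Ped} for categories. It is monotone, lies below $\alpha\wedge\beta$, preserves joins and is preserved by surjective images. Moreover,
\[
[\alpha,\beta]=(\pi_1)_*(\ker\pi_0\wedge\Delta_{\alpha,\beta}),
\]
where $\Delta_{\alpha,\beta}$ is the congruence on the algebra $\alpha$ generated by the pairs $((b,b),(b',b'))$ with $b\mathrel{\beta}b'$. An algebra is \emph{abelian} if $[\nabla,\nabla]=0$. For the subvariety of abelian algebras, $V_A=[\nabla,\nabla]$.

\begin{proposition}\label{modular}
If $\Bc$ consists of abelian algebras, then $\CB(\alpha,\beta)=[\alpha,\beta]$. If it consists of all abelian algebras, then also $[\alpha,\beta]_{\Bc}=[\alpha,\beta]$.
\end{proposition}
\begin{proof}
The projection $\pi_1$ sends $\ker\pi_0$ to $\alpha$ and $\Delta_{\alpha,\beta}$ to $\beta$. By Theorem \ref{calculus},
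\[
\CB(\alpha,\beta)=(\pi_1)_*\CB(\ker\pi_0,\Delta_{\alpha,\beta})\le[\alpha,\beta].
\]
Conversely, $[\alpha,\beta]\le[\nabla,\nabla]\le V_A$, so $[\alpha,\beta]\le\CB(\alpha,\beta)$ by Theorem \ref{calculus}(4). If $\Bc$ consists of all abelian algebras, then $\CB(\nabla,\nabla)=V_A$, and Theorem \ref{main} applies.
\end{proof}

The conditions of Theorem \ref{main} also hold for the nilpotent algebras of class at most $n\ge1$. Indeed, the operation $[\cdots[[\alpha,\beta],\nabla],\dots,\nabla]$, with $n+1$ entries, is below $\CB$ by Theorem \ref{calculus}(4), and its value at $(\nabla,\nabla)$ is $V_A$. The same argument, with the derived series of $[\alpha,\beta]$, applies to the solvable algebras of class at most $n$.

\subsection{Central extensions}

Following Janelidze and Kelly \cite{JK}, a surjection $q\colon A\to Q$ with kernel $\alpha$ is \emph{trivial} if it is the pullback of its reflection $A/V_A\to Q/V_Q$ along $Q\to Q/V_Q$. This means that $\alpha\wedge V_A=0$ and that $\alpha$ permutes with $V_A$. It is \emph{central} if its pullback along some surjection $E\to Q$ is trivial, and \emph{normal} if its pullback along $q$ itself is trivial. For $\Omega$-groups, the central extensions are those of Fr\"ohlich \cite{JK}.

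\begin{theorem}\label{central}
For a surjection $q\colon A\to Q$ with kernel $\alpha$, the following are equivalent:
\begin{enumerate}
\item $q$ is central;
\item $q$ is normal;
\item $[\alpha,\nabla]_{\Bc}=0$ and $\alpha$ permutes with $V_A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly 2 implies 1. Suppose that the projection $P=E\times_QA\to E$ is trivial. Let $\alpha'$ be its kernel and $r\colon P\to A$ the other projection. Since $r$ maps $\alpha'$ onto $\alpha$, \eqref{natural} gives
\[
\ZB(\alpha)=r_*\ZB(\alpha')\le r_*(\alpha'\wedge V_P)=0.
\]
The congruence $\alpha'$ permutes with $V_P$ and with $\ker r$, hence with their join $r^*V_A$. So $r^*\alpha=\alpha'\vee\ker r$ permutes with $r^*V_A$, and $\alpha$ permutes with $V_A$. Thus 1 implies 3.

Suppose 3 holds. We must show that $\pi_0\colon\alpha\to A$ is trivial. Write $\eta_i=\ker\pi_i$. The equality $\ZB(\alpha)=0$ says that $\eta_0\wedge V_\alpha\le\eta_1$, hence $\eta_0\wedge V_\alpha=0$. In the Mal'tsev case this finishes the proof.

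In a modular variety we still have to show that $\eta_0$ and $V_\alpha$ permute. Put $\beta_i=\pi_i^*V_A=V_\alpha\vee\eta_i$ and $\theta=\eta_0\wedge\beta_1$. Then
\[
[\theta,\theta]\le[\eta_0,V_\alpha\vee\eta_1]\le(\eta_0\wedge V_\alpha)\vee(\eta_0\wedge\eta_1)=0.
\]
By a theorem of Gumm, a congruence $\theta$ with $[\theta,\theta]=0$ permutes with every congruence (\cite{Gumm}, \cite[Chapter 6]{FM}). Using modularity, we get
\[
\beta_0\wedge\beta_1=V_\alpha\vee\theta=V_\alpha\circ\theta.
\]
Let $(a,b)\mathrel{\beta_0}(a',b')$. Then $b\mathrel{\alpha}a\mathrel{V_A}a'$, so by assumption there is $b''$ with $b\mathrel{V_A}b''\mathrel{\alpha}a'$. Thus $(a,b)$ is related to $(a',b'')$ by $\beta_0\wedge\beta_1$, and $(a',b'')$ to $(a',b')$ by $\eta_0$. It follows that $V_\alpha\vee\eta_0=\beta_0\subseteq V_\alpha\circ\theta\circ\eta_0=V_\alpha\circ\eta_0$, as required.
\end{proof}

The permutability clause above, and the one-element subalgebra in Proposition \ref{basic}(2), are both automatic in the semi-abelian case. In general, no other choice of commutator could avoid them.

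\begin{counterexample}
Let $\Ac$ be the variety of lattices and $\Bc$ that of distributive lattices. Let $A$ be the diamond $M_3$ with a new top element added, and let $\alpha$ identify the old top with the new one. The classes of $V_A$ are $M_3$ and the new top. So $\alpha\wedge V_A=0$, and every commutator below $\alpha\wedge\beta\wedge V_A$ vanishes at $(\alpha,\nabla)$. But $\alpha$ does not permute with $V_A$, so $A\to A/\alpha$ is not central.

Next, let $\Ac$ consist of the abelian groups with an additional constant $k$, and let $\Bc$ be given by $k=0$. Take $A=\mathbb{Z}$ with $k=1$. Then $V_{A^2}$ corresponds to the diagonal subgroup, so the map from $A$ to the one-element algebra is normal, although $A\notin\Bc$. Hence no commutator can characterize both $\Bc$ and the $\Bc$-central extensions in this variety.
\end{counterexample}

\subsection{Everaert's commutator}

Let $\alpha\sq\beta$ be the subalgebra of $A^4$ of all $(u_{ij})$ with $u_{0j}\mathrel{\alpha}u_{1j}$ and $u_{i0}\mathrel{\beta}u_{i1}$. It is a test algebra. Suppose that $\Ac$ is semi-abelian, that $M$ and $N$ are normal subobjects of an object, and that $\mu$ and $\nu$ are the congruences which they determine on $M\vee N$. In our notation, the commutator $\EB(M,N)$ of \cite{EV2} is by definition the normal subobject corresponding to $\partial(\mu\sq\nu)$. It is proved in \cite{EV1,EV2} that for $\Omega$-groups this is the commutator of \cite{E}.

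\begin{proposition}\label{everaert}
If $\Ac$ is a Mal'tsev variety or category, then
\[
\partial(\alpha\sq\beta)=[\alpha,\beta]_{\Bc}\vee[\alpha\wedge\beta,\nabla]_{\Bc}.
\]
In particular, if $\Ac$ is semi-abelian, then $\EB(M,N)$ corresponds to the congruence $[\mu,\nu]_{\Bc}$ on $M\vee N$.
\end{proposition}
\begin{proof}
Put $\gamma=\alpha\wedge\beta$. By \eqref{natural}, the right-hand side is $\delta=\CB(\alpha,\beta)\vee\ZB(\gamma)$. Taking corners is a morphism of test algebras from $F=\alpha+\beta$ to $\alpha\sq\beta$, and $(a,b)\mapsto(a,a,a,b)$ is one from $\gamma$ to $\alpha\sq\beta$. Hence $\delta\le\partial(\alpha\sq\beta)$.

For the converse, let $a\mathrel{\alpha}b$ and $a\mathrel{\beta}c$. Then $F$ has elements with corners $(a,a,b,b)$, $(a,a,a,a)$ and $(a,c,a,c)$. The relation formed by the pairs $((u_{00},u_{10}),(u_{00},u_{01}))$ with $u\in F$ is difunctional, by the Mal'tsev property. So some $u\in F$ has $(a,c,b)$ as its first three corners. Consequently, the algebra $P$ of pairs $(u,r)\in F\times(\alpha\sq\beta)$ with the same first three corners maps onto $\alpha\sq\beta$. Since images of congruences under surjections are congruences, $V_P$ maps onto $V_{\alpha\sq\beta}$.

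Let $(r,r')\in\ker e\wedge\ker f\wedge V_{\alpha\sq\beta}$, and lift it to $((u,r),(u',r'))\in V_P$. Then $(u,u')\in V_F$, and $u$ and $u'$ have the same first three corners. Lemma \ref{test}(2) gives $u_{11}\mathrel{\delta}u'_{11}$. The assignment $(u,r)\mapsto(u_{11},r_{11})$ is a homomorphism $P\to\gamma$, so $((u_{11},r_{11}),(u'_{11},r'_{11}))\in V_\gamma$. Lemma \ref{test}(2), now for the test algebra $\gamma$, gives $r_{11}\mathrel{\delta}r'_{11}$. Thus $\partial(\alpha\sq\beta)\le\delta$.

Finally, $\mu\vee\nu=\nabla$ on $M\vee N$, so $[\mu,\nu]_{\Bc}$ is $\CB(\mu,\nu)\vee\ZB(\mu\wedge\nu)$ by definition.
\end{proof}

When $\Bc$ is the subvariety of abelian algebras, the two commutators in this formula are those of the criterion for double central extensions due to Gran and Rossi \cite{GR}.

Now let $\Ac$ be a variety of $\Omega$-groups. Let $J$ be the ideal of $A$ generated by the elements $v(\av\bv)v(\bv)^{-1}v(\av)^{-1}$, where $v\approx1$ is an identity of $\Bc$ and $\av,\bv\in A$. Then $J$ corresponds to $\CB(\nabla,\nabla)$. Indeed, the generators are trivial when $\av$ or $\bv$ is a tuple of units, so \eqref{TC} puts them in the class of $1$. Conversely, each such $v$ is multiplicative modulo $J$. Hence
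\[
v(\av_1,\bv_1)\equiv v(\av_1,\bv_0)\,v(\av_0,\bv_0)^{-1}\,v(\av_0,\bv_1)\pmod J,
\]
and \eqref{TC} follows on taking $v=st^{-1}$.

Condition 4 of Theorem \ref{main} thus says that $J$ is always the verbal ideal. This is the condition of \cite[Proposition 1.5]{E}. Therefore \emph{the new commutator preserves joins exactly when Everaert's is preserved by surjective images}. In the remaining cases, such as the commutative rings with $x^2=0$ of \cite[Counterexample 1.6]{E}, Theorem \ref{main} shows that no redefinition can restore either property.

Modulo $J$, we also have $v(\av)\equiv\prod_i v(1,\dots,a_i,\dots,1)$. So the condition holds whenever $\Bc$ contains all one-generated $\Omega$-groups of $\Ac$. By \cite{E}, it forces $\Bc$ to contain the abelian ones. Hence, for groups and for Lie algebras over a field, $[-,-]_{\Bc}$ preserves joins if and only if $\Bc$ contains all abelian algebras.

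\subsection{The Peiffer commutator}

In this subsection we identify congruences with ideals, and unlabelled brackets denote commutators of normal subgroups.

\begin{lemma}\label{groups}
Let $e,f$ be commuting idempotent endomorphisms of a group $F$, with kernels $K,L$. Let $U,W$ be normal subgroups invariant under $e$ and $f$. Then
\begin{align*}
K\cap[U,W]&=[K\cap U,W]\,[U,K\cap W],\\
K\cap L\cap[U,W]&=[K\cap L\cap U,W]\,[K\cap U,L\cap W]\,[L\cap U,K\cap W]\,[U,K\cap L\cap W].
\end{align*}
\end{lemma}
\begin{proof}
Let $X$ be the right-hand side of the first formula. Clearly $X\le K\cap[U,W]$. For $u\in U$ and $w\in W$ we have $u\,e(u)^{-1}\in K\cap U$ and $w\,e(w)^{-1}\in K\cap W$. Hence $[u,w]\equiv[eu,ew]$ modulo $X$. It follows that $x\equiv ex$ for all $x\in[U,W]$, which gives the other inclusion. For the second formula, intersect the first with $L$, use Lemma \ref{neutral}(1), and apply the first formula for $f$ to both factors.
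\end{proof}

As in \cite{E}, we view a precrossed module as a group $A$ with endomorphisms $d,c$ satisfying $dd=cd=d$ and $dc=cc=c$. For a subgroup $X$, let $X_d$ and $X_c$ be its intersections with the kernels of $d$ and $c$. The crossed modules form the subvariety $\Bc$ whose verbal ideal is $[A_d,A_c]$. The Peiffer commutator of ideals $M$ and $N$ is
\[
\langle M,N\rangle=[M_d,N_c]\,[N_d,M_c];
\]
see the proof of \cite[Proposition 2.3]{E}. Since $d$ and $c$ are group endomorphisms, the modular commutator of $M$ and $N$ is the group commutator $[M,N]$.

\begin{proposition}\label{peiffer}
Relative to the crossed modules, the commutator of any two ideals $M,N$ of a precrossed module $A$ is
\[
[M,N]_{\Bc}=\langle M,N\rangle\,\langle[M,N],A\rangle .
\]
It preserves joins, and it equals $\langle M,N\rangle$ when $A=MN$.
\end{proposition}
\begin{proof}
Let $F$ be the test algebra which defines $\CB(M,N)$, and let $K,L$ be the kernels of $e,f$. Then $\epsilon(K)=M$ and $\epsilon(L)=N$. Proposition \ref{modular}, applied to the trivial subvariety, gives $\epsilon(K\cap L)=[M,N]$. Lemma \ref{groups}, with $U=F_d$ and $W=F_c$, gives
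\[
K\cap L\cap[F_d,F_c]=\langle K,L\rangle\,\langle K\cap L,F\rangle .
\]
By Lemma \ref{neutral}(2) in the variety of groups, $\epsilon(X_d)=\epsilon(X)_d$ and $\epsilon(X_c)=\epsilon(X)_c$ for every ideal $X$ of $F$. So the formula holds for $\CB(M,N)$. In particular $\CB(A,A)=[A_d,A_c]$, and Theorem \ref{main} applies.

If $A=MN$, then $A_d=M_dN_d$ and $A_c=M_cN_c$ by Lemma \ref{neutral}(1). Since $[M,N]\le M\cap N$, the second factor is then contained in the first.
\end{proof}

Together with Proposition \ref{everaert}, the last statement recovers \cite[Proposition 2.3]{E}. The same method settles the example from the introduction.

\begin{counterexample}
Let $\Ac$ be the variety of groups and $\Bc$ that of the nilpotent groups of class at most two. Apply Lemma \ref{groups} with $U=[F,F]$ and $W=F$, noting that $K\cap U=[K,F]$ and $L\cap U=[L,F]$. The images under $\epsilon$ of the two middle factors are $[[M,A],N]$ and $[[N,A],M]$. The images of the outer factors lie in $[[M,N],A]$, which is contained in the product of those two by the three subgroups lemma. Hence
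\[
[M,N]_{\Bc}=[[M,A],N]\,[[N,A],M].
\]
To obtain $\EB(M,N)$, one replaces $A$ by $MN$, and this destroys the preservation of joins. Indeed, let $A$ be the free nilpotent group of class three on $x,y,z$, and let $M,N,N'$ be the normal closures of $x,y,z$. Then $[[x,y],z]\in\EB(M,NN')$. But $\EB(M,N)\,\EB(M,N')$ lies in the subgroup generated by the commutators of weight three in $x,y$ and in $x,z$, and this subgroup does not contain $[[x,y],z]$.
\end{counterexample}

\subsection{Bulatov's ternary commutator}

Let $\alpha,\beta,\gamma$ be congruences on an algebra $A$ in a congruence modular variety. Bulatov's commutator $[\alpha,\beta,\gamma]$ \cite{Bulatov} is the smallest congruence $\delta$ with the following property. For every polynomial $t$ and all $\av_0\mathrel{\alpha}\av_1$, $\bv_0\mathrel{\beta}\bv_1$ and $\cv_0\mathrel{\gamma}\cv_1$, if $t(\av_i,\bv_j,\cv_0)\mathrel{\delta}t(\av_i,\bv_j,\cv_1)$ holds for all $(i,j)\ne(1,1)$, then it holds for $(1,1)$.

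Since our varieties need not be pointed, we may add a constant for each element of $A$. Let $\Ac$ be the resulting variety, and let $\Bc$ be defined by the identities $c\approx c'$ for $(c,c')\in\gamma$.

\begin{proposition}
In this situation, $\CB(\alpha,\beta)=[\alpha,\beta,\gamma]$.
\end{proposition}
\begin{proof}
Each $t(\xv,\yv,\cv_0)\approx t(\xv,\yv,\cv_1)$ is an identity of $\Bc$, so \eqref{TC} gives $[\alpha,\beta,\gamma]\le\CB(\alpha,\beta)$.

In the free test algebra $F$ used to derive \eqref{TC}, these pairs of terms form a tolerance $T$, that is, a symmetric reflexive relation. Its transitive closure is $V_F$. In a modular variety, transitive closure commutes with the intersection of two tolerances \cite{CHL}. Hence $\ker e\wedge\ker f\wedge V_F$ is the transitive closure of $\ker e\cap\ker f\cap T$. The members of a pair in this last relation have the same first three corners, so $\epsilon$ maps the pair into $[\alpha,\beta,\gamma]$. This gives the other inequality.
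\end{proof}

\begin{thebibliography}{99}
\bibitem{Barr} M. Barr, Exact categories, in: \emph{Exact Categories and Categories of Sheaves}, Lecture Notes in Math. 236, Springer, 1971, 1--120.
\bibitem{Birkhoff} G. Birkhoff, \emph{Lattice Theory}, 3rd ed., Amer. Math. Soc., 1967.
\bibitem{Bulatov} A. Bulatov, On the number of finite Mal'tsev algebras, \emph{Contributions to General Algebra} 13 (2001), 41--54.
\bibitem{CKP} A. Carboni, G. M. Kelly and M. C. Pedicchio, Some remarks on Maltsev and Goursat categories, \emph{Appl. Categ. Structures} 1 (1993), 385--421.
\bibitem{CHL} G. Cz\'edli, E. K. Horv\'ath and P. Lipparini, Optimal Mal'tsev conditions for congruence modular varieties, \emph{Algebra Universalis} 53 (2005), 267--279.
\bibitem{Day} A. Day, A characterization of modularity for congruence lattices of algebras, \emph{Canad. Math. Bull.} 12 (1969), 167--173.
\bibitem{DG} A. Day and H. P. Gumm, Some characterizations of the commutator, \emph{Algebra Universalis} 29 (1992), 61--78.
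\bibitem{E} T. Everaert, Relative commutator theory in varieties of $\Omega$-groups, \emph{J. Pure Appl. Algebra} 210 (2007), 1--10; arXiv:math/0605305.
\bibitem{EG} T. Everaert and M. Gran, Relative commutator associated with varieties of $n$-nilpotent and of $n$-solvable groups, \emph{Arch. Math. (Brno)} 42 (2006), 387--396.
\bibitem{EV1} T. Everaert and T. Van der Linden, Galois theory and commutators, \emph{Algebra Universalis} 65 (2011), 161--177.
\bibitem{EV2} T. Everaert and T. Van der Linden, Relative commutator theory in semi-abelian categories, \emph{J. Pure Appl. Algebra} 216 (2012), 1791--1806.
\bibitem{FM} R. Freese and R. McKenzie, \emph{Commutator Theory for Congruence Modular Varieties}, London Math. Soc. Lecture Note Ser. 125, Cambridge Univ. Press, 1987.
\bibitem{Fr} A. Fr\"ohlich, Baer-invariants of algebras, \emph{Trans. Amer. Math. Soc.} 109 (1963), 221--244.
\bibitem{GGV} M. Gran, J. R. A. Gray and V. Volpe, A characterization of central extensions relative to $n$-nilpotent objects, arXiv:2610.17389 (2026).
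\bibitem{GJU} M. Gran, G. Janelidze and A. Ursini, Weighted commutators in semi-abelian categories, \emph{J. Algebra} 397 (2014), 643--665.
\bibitem{GR} M. Gran and V. Rossi, Galois theory and double central extensions, \emph{Homology Homotopy Appl.} 6 (2004), 283--298.
\bibitem{Gumm} H. P. Gumm, Geometrical methods in congruence modular algebras, \emph{Mem. Amer. Math. Soc.} 45 (1983), no. 286.
\bibitem{HH} J. Hagemann and C. Herrmann, A concrete ideal multiplication for algebraic systems and its relation to congruence distributivity, \emph{Arch. Math. (Basel)} 32 (1979), 234--245.
\bibitem{HV} M. Hartl and T. Van der Linden, The ternary commutator obstruction for internal crossed modules, \emph{Adv. Math.} 232 (2013), 571--607.
\bibitem{Higgins} P. J. Higgins, Groups with multiple operators, \emph{Proc. London Math. Soc.} (3) 6 (1956), 366--416.
\bibitem{JK} G. Janelidze and G. M. Kelly, Galois theory and a general notion of central extension, \emph{J. Pure Appl. Algebra} 97 (1994), 135--161.
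\bibitem{JK2} G. Janelidze and G. M. Kelly, Central extensions in universal algebra: a unification of three notions, \emph{Algebra Universalis} 44 (2000), 123--128.
\bibitem{Kiss} E. W. Kiss, Three remarks on the modular commutator, \emph{Algebra Universalis} 29 (1992), 455--476.
\bibitem{Ped} M. C. Pedicchio, A categorical approach to commutator theory, \emph{J. Algebra} 177 (1995), 647--657.
\bibitem{Smith} J. D. H. Smith, \emph{Mal'cev Varieties}, Lecture Notes in Math. 554, Springer, 1976.
\end{thebibliography}

\end{document}
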